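\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb}

\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\tchi}{{\tilde\chi}}
\newcommand{\PZ}{{e_0 e_0^T}}
\newcommand{\intoinf}{{\int_0^\infty}}

\begin{document}

\title{Sharp amplifier limits on passive searches for axion dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Amplifier noise limits the rate at which a passive detector can scan for
axion dark matter. We derive this limit for amplifiers at the Standard
Quantum Limit, meaning that their backaction and imprecision noises are
uncorrelated but may have any frequency dependence. The target can be any
passive linear system with a given temperature and minimum damping rate.
If the amplifier measures the field driven by the axion, we prove that a
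single-pole resonator is optimal, as conjectured by Lasenby. If the
amplifier can be attached elsewhere in the target, the sharp limit is
exactly twice as large. It is approached by a resonator with one extra
reactive element, and exceeds the Bode--Fano limit for a fixed noise
impedance by a factor $2.1$ at low temperature and $2.5$ at high
temperature. With $k$ amplifiers, the optimal scan rate grows
exponentially, lying between $2^k$ and $\frac{17}{8}2^k$ times the
single-pole value.
\end{abstract}

\maketitle

\section{Introduction}

Axion dark matter (DM) in a magnetic field acts as a weak oscillating
current, which can excite a cavity or a circuit~\cite{Sikivie}. Since the
axion mass is unknown, experiments have to cover a range of frequencies,
and their performance is set by a frequency-integrated signal-to-noise
ratio (SNR). Most of them use a passive target, read out by a linear
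amplifier. It is natural to ask how much could be gained by making the
target, or its connection to the amplifier, more elaborate.

For the absorbed power, the answer follows from a sum
rule~\cite{Lasenby,Chaudhuri21}. For the SNR, there are two partial
answers. Chaudhuri, Irwin, Graham and Mardon~\cite{CIGMlong,CIGMshort}
treat the amplifier's noise impedance as a fixed resistive load, and
apply the Bode--Fano theorem~\cite{Fano} to the matching network.
Lasenby~\cite{Lasenby} allows the balance between backaction and
imprecision noise to vary with frequency, but takes the two to be
uncorrelated when referred to the field that the axion drives. He obtains
a temperature-independent bound, and conjectures that the true optimum is
the smaller value given by a single-pole resonator. Later proposals have
sought to evade these limits with additional resources, such as
squeezing~\cite{Malnou}, parametric couplings~\cite{Wurtz,Chen},
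entanglement and photon counting~\cite{ShiZhuang}, or non-Foster
matching~\cite{Yi}.

In this paper, we prove the conjecture of~\cite{Lasenby}, and then remove
the restrictions of both analyses together. We allow any number of
amplifiers, each with an arbitrary frequency-dependent measurement
strength, coupled through an arbitrary passive network. The upper bounds
come from a family of sum rules that are nonlinear in the response
function. Simple explicit targets give the lower bounds.

\subsection{Summary of results}
\label{secSummary}

Consider a search over a fractionally small mass range $\Delta m$ around
$m$, for axion DM with density $\rho_a$, photon coupling $g$, and quality
factor $Q_a \sim 10^6$. Following~\cite{Lasenby}, we write the
mass-averaged SNR after a long integration time $t$ as
\begin{equation}
 \overline{{\rm SNR}^2} = C \pi (g^2 \rho_a U_B)^2
 \frac{t Q_a}{m^3 \gamma \Delta m},
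 \label{eqSNR}
\end{equation}
where $U_B$ is the energy of the background magnetic field, and $\gamma$
is a lower limit on the damping rate of the driven field. The scan rate
is proportional to the dimensionless number $C$. The target is in
equilibrium at temperature $T$, with occupation number $n_T$ at frequency
$m$, and we set $c \equiv 1 + 2 n_T$. As in~\cite{Lasenby}, an amplifier
is subject to the Standard Quantum Limit (SQL) if its backaction and
imprecision noises are uncorrelated.

A single-pole resonator with optimal SQL readout gives
\begin{align}
 C_0 &\equiv \int_0^\pi \frac{d\theta}{(1 + c \sin\theta)^2} \nonumber \\
 &= \frac{2c}{c^2-1} - \frac{2\,{\rm arccosh}\, c}{(c^2-1)^{3/2}},
 \label{eqC0}
\end{align}
so that $C_0 = 4/3$ for $n_T = 0$, and $C_0 \simeq 1/n_T$ for
$n_T \gg 1$.\footnote{In the notation of~\cite{Lasenby},
$C_0 = 1/f(n_T)$. The summary of that paper quotes $f(0) \simeq 3/2$. We
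follow its section~III\,B, where $f(0) = 3/4$.}

Our first result concerns `direct' readout, in which the amplifier
measures the driven field itself. For every passive target,
\begin{equation}
 C \le C_0 \qquad \mbox{(direct readout)}.
 \label{eqR1}
\end{equation}
This is the conjecture of~\cite{Lasenby}, where it was proved for
positive sums of single-pole responses. The general bound found there,
$C \le \pi$, is weaker by a factor $3\pi/4$ at zero temperature, and by
$\simeq \pi n_T$ at high temperature. We also prove the companion
conjecture for an amplifier isolated from the target.

Our main result concerns an amplifier attached to any other part of the
target. Its noises are uncorrelated at its own input, but need not be so
when referred to the driven field, and equation~\ref{eqR1} can fail.
Instead,
\begin{equation}
 C \le 2 C_0 \qquad \mbox{(one amplifier)},
 \label{eqR2}
\end{equation}
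and the constant is sharp at every temperature. The target may have any
number of modes, extra losses, and non-reciprocal couplings.
Table~\ref{tabC} compares these limits with the earlier ones.

Finally, let $C_k^{\rm opt}$ be the supremum of $C$ over setups with $k$
independent SQL amplifiers, allowing $\Delta m/\gamma$ to be large. Then
\begin{equation}
 2^k C_0 \le C_k^{\rm opt} \le \frac{17}{8}\, 2^k C_0 .
 \label{eqR3}
\end{equation}
Also, $\log_2 [\Delta m/(c\gamma)] + \OO(1)$ SQL amplifiers are necessary
and sufficient to come within a factor 2 in SNR, across the whole mass
range, of an amplifier with optimally correlated noise.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcc}
 Limit on $C$ & $n_T = 0$ & $n_T \gg 1$ \\
 \hline
 Direct readout, bound of~\cite{Lasenby} & $\pi$ & $\pi$ \\
 Direct readout, sharp (eq.~\ref{eqR1}) & $4/3$ & $1/n_T$ \\
 Fixed noise impedance~\cite{CIGMshort} & $1.28$ & $\pi/(4 n_T)$ \\
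 One amplifier, sharp (eq.~\ref{eqR2}) & $8/3$ & $2/n_T$ \\
\end{tabular}
\end{ruledtabular}
\caption{Limits on the constant in equation~\ref{eqSNR}. The last row
allows both a general coupling network and a frequency-dependent noise
impedance.}
\label{tabC}
\end{table}

\section{Target response}

We use the description of the axion coupling given in~\cite{Lasenby},
with $\hbar = k_B = 1$. Write the static background field as $B_0 b(x)$,
and let $A_b$ be the component of the vector potential along the profile
$b$. Then $x_0 \equiv A_b$ behaves as a coordinate of mass
$M \equiv \int dV\, b^2$, whose kinetic energy is the electric field
energy in this profile. The axion exerts a force $f_0 = g B_0 M \dot a$
on it, and $U_B = M B_0^2/2$.

\subsection{Passivity and damping}
\label{secPassive}

Suppose that amplifiers measure the target coordinates
$x_1, \dots, x_k$, and let $f_1, \dots, f_k$ be the conjugate forces. The
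target is linear and time-invariant, with a $(k+1)\times(k+1)$ response
matrix $\tchi$. Setting $s = -i\omega$, the matrix $Y(s) \equiv s \tchi$
maps forces to velocities. It is analytic for $\re s > 0$ and real for
real $s$, with $Y_{00} \not\equiv 0$. For matrices, $\re Y$ will mean
$(Y + Y^\dagger)/2$. We write $e_0$ for the unit vector along $x_0$,
$\Pi \equiv 1 - \PZ$, and $p$ for the block of indices $1, \dots, k$.

Our assumption is that the work done on the target always covers the
kinetic energy of $x_0$, together with its damping losses,
\begin{equation}
 \int_{-\infty}^t dt' \, f \cdot \dot x \ge
 \frac{1}{2} M \dot x_0^2 + M \gamma \int_{-\infty}^t dt' \, \dot x_0^2 .
\end{equation}
In other words, what remains after setting aside the inertia and damping
of $x_0$ is an arbitrary passive system, to which the amplifiers are
attached.\footnote{This excludes a coupling to the canonical momentum of
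$A_b$, which would move $A_b$ without acting against its inertia.}
Applying this to forces $\re (f e^{st})$, and averaging over the phase of
$f$, gives
\begin{equation}
 \re Y \ge M (\gamma + \re s) \, Y^\dagger \PZ Y
 \qquad (\re s > 0).
 \label{eqPassive}
\end{equation}
For direct readout, $Y = Y_{00}$ is a scalar. In that case,
equation~\ref{eqPassive} follows from the hypotheses of~\cite{Lasenby},
namely the sum rule
$\intoinf d\omega\, \omega\, \im\tchi = \pi/(2M)$ and the condition
$\im \tchi \ge M \omega \gamma |\tchi|^2$ (appendix~\ref{appAnalytic}).
Appendix~\ref{appLocal} shows that it is enough to have the damping
condition for $m/2 \le \omega \le 2m$, at the cost of relative
corrections $\OO(\Delta m/m)$.

For upper bounds, we may assume that $\re Y > 0$ for $\re s > 0$
(appendix~\ref{appAnalytic}). The impedance $Z \equiv Y^{-1}$ then obeys
\begin{equation}
 \re Z \ge (R + M \re s) \, \PZ, \qquad R \equiv M\gamma,
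 \label{eqZ}
\end{equation}
and its principal submatrices are invertible, both for $\re s > 0$ and at
almost every real frequency.

For each subset $J \subseteq \{1, \dots, k\}$, imagine leaving the
coordinates in $J$ free and clamping the other measured coordinates. The
response of $x_0$, and the associated reflection coefficient, would be
\begin{equation}
 y_J \equiv \left[(Z_{0 \cup J})^{-1}\right]_{00}, \qquad
 \Gamma_J \equiv 1 - 2 R y_J ,
\end{equation}
where $Z_{0\cup J}$ is the principal submatrix on $\{0\} \cup J$.
Evaluating equation~\ref{eqZ} on the vector $(Z_{0\cup J})^{-1} e_0$
gives $\re y_J \ge (R + M \re s)|y_J|^2$, with $\re y_J > 0$. Hence
$|\Gamma_J| < 1$ for $\re s > 0$. Also, $1/(s y_J)$ tends to a limit
$\ge M$ as $s \to +\infty$, so
\begin{equation}
 \Gamma_J = 1 - \frac{2\gamma_J}{s} + o(1/s), \qquad
 0 < \gamma_J \le \gamma .
 \label{eqAsym}
\end{equation}

\subsection{Readout noise}

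The amplifiers operate in `op-amp' mode~\cite{Clerk}. Amplifier $j$ adds
imprecision noise $\bar S^I_j$ to its record of $x_j$, and applies force
noise $\bar S^F_j$, with $\bar S^I_j \bar S^F_j \ge 1/4$. All $2k$ noises
are mutually uncorrelated. Since excess noise cannot help, we take
\begin{equation}
 \bar S^I_j = \frac{r_j(\omega)}{2\omega}, \qquad
 \bar S^F_j = \frac{\omega}{2 r_j(\omega)} ,
\end{equation}
where the $r_j$ are arbitrary positive functions. The noise impedance is
$1/r_j$, so small $r_j$ means a strong measurement. The equilibrium
fluctuations of the target have spectral density $c\, \re Y/\omega$. With
$W \equiv Y_{pp}$, $v \equiv Y_{p0}$ and $r \equiv {\rm diag}(r_j)$, the
output noise matrix is therefore $N/(2\omega)$, where
\begin{equation}
 N = r + W r^{-1} W^\dagger + 2 c\, \re W .
\end{equation}
The signal in the outputs is $i v f_0/\omega$. Combining them optimally
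at each frequency, the weak-signal radiometer formula
(see e.g.~\cite{Lasenby}) becomes
\begin{align}
 {\rm SNR}^2 &= t \intoinf \frac{d\omega}{2\pi}
 \left( \frac{S_{f_0 f_0}}{\omega R} \, \sigma \right)^2, \\
 \sigma &\equiv 2 R \, v^\dagger N^{-1} v .
 \label{eqSigma}
\end{align}
We define $Q_a$ by
$\int dm\, S_{\dot a \dot a}(\omega)^2 = \pi^2 \rho_a^2 Q_a/\omega$,
which agrees with the top-hat convention of~\cite{Lasenby}. Averaging
over $m/Q_a \ll \Delta m \ll m$ then gives equation~\ref{eqSNR}, with
\begin{equation}
 C = \frac{2}{\gamma} \int_{\Delta m} d\omega \, \sigma^2 .
 \label{eqC}
\end{equation}

We treat $c$ as a constant; since $\sigma$ decreases with $c$, upper
bounds hold exactly if we use its smallest value in the band. We will
prove them with the integral extended to all $\omega > 0$, and with no
assumption on the size of $\gamma$. As ${\rm SNR}^2$ adds over
configurations, they also apply to any fixed schedule of tunings, and to
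the least favourable mass in the range.

\subsection{Nonlinear sum rules}
\label{secSum}

Let $F(\theta) \ge 0$ be continuous, even and $\pi$-periodic, with
\begin{equation}
 I[F] \equiv \int_0^\pi d\theta \, \frac{F(\theta)}{\sin^2\theta}
 < \infty ,
\end{equation}
and let $u_F$ be the harmonic function on the unit disc with boundary
values $u_F(e^{2i\theta}) = F(\theta)$. Suppose that $\Gamma(s)$ is
analytic with $|\Gamma| < 1$ for $\re s > 0$, is real for real $s$, and
has $\Gamma = 1 - 2\gamma_\Gamma/s + o(1/s)$ as $s \to +\infty$. Then
\begin{equation}
 \intoinf d\omega \, u_F\big(\Gamma(-i\omega)\big)
 = \frac{\gamma_\Gamma}{2} I[F] .
 \label{eqSum}
\end{equation}

To see this, we evaluate $\lim_{s \to +\infty} s\, u_F(\Gamma(s))$ in two
ways. For real $\Gamma$, the Poisson formula in the disc reads
\begin{equation}
 u_F(\Gamma) = \frac{1}{\pi} \int_0^\pi
 \frac{(1 - \Gamma^2) F(\theta) \, d\theta}
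 {(1-\Gamma)^2 + 4\Gamma \sin^2\theta} .
\end{equation}
By dominated convergence, $u_F(\Gamma)/(1-\Gamma) \to I[F]/(2\pi)$ as
$\Gamma \to 1$, so the limit is $\gamma_\Gamma I[F]/\pi$. On the other
hand, $u_F(\Gamma(s))$ is bounded and harmonic for $\re s > 0$, so
\begin{equation}
 s\, u_F(\Gamma(s)) = \frac{1}{\pi} \int_{-\infty}^\infty d\omega \,
 \frac{s^2}{s^2 + \omega^2} \, u_F\big(\Gamma(-i\omega)\big) .
\end{equation}
The integrand is non-negative, even in $\omega$, and increasing in $s$.
Monotone convergence gives equation~\ref{eqSum}.

Taking $F = \sin^2\theta$ and $\Gamma = 1 - 2RY_{00}$ gives
$u_F = R\omega\, \im \tchi_{00}$, and recovers the power sum rule
of~\cite{Lasenby}. The mathematics here is classical. When $|\Gamma| = 1$
at real frequencies, equation~\ref{eqSum} is Boole's identity, as
extended to inner functions~\cite{Boole,Aaronson}. Generating sum rules
by composition is also an established method for passive
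systems~\cite{Bernland}. Our task is to bound $\sigma^2$ by functions to
which equation~\ref{eqSum} applies, without losing anything in the
integral.

From now on, we fix
\begin{equation}
 F(\theta) \equiv \phi(\sin^2\theta), \qquad
 \phi(\mu) \equiv \frac{\mu}{(1 + c\sqrt{\mu})^2},
\end{equation}
and write $u \equiv u_F$. This has $I[F] = C_0$. Since
$\phi'(\mu) = (1 + c\sqrt\mu)^{-3}$, the function $\phi$ is increasing
and concave for $\mu \ge 0$. As $\phi(0) = 0$, it is also subadditive.

\section{SQL limits}

\subsection{Direct readout}
\label{secDirect}

If one amplifier measures $x_0$, then $W = v = Y_{00} \equiv Y$. The best
choice of noise is $r = |Y|$, which gives
\begin{equation}
 \sigma = \frac{R |Y|^2}{|Y| + c\, \re Y} .
 \label{eqSigmaDirect}
\end{equation}
Up to the constant $M^2m^2\gamma^2$, the integral of $\sigma^2$ over a
narrow band is the quantity $S$ of~\cite{Lasenby}.

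Write $RY = \varrho e^{i\varphi}$, with $|\varphi| \le \pi/2$, so that
$\sigma^2 = \varrho^2 h(\varphi)$ for $h = (1 + c\cos\varphi)^{-2}$. Its
Laplacian in the $RY$ plane is
\begin{equation}
 4h + h'' = 4h + 2c \, h^{3/2} \cos\varphi
 + 6c^2 h^2 \sin^2\varphi > 0 .
\end{equation}
Thus $\sigma^2$ is a strictly subharmonic function of
$\Gamma = 1 - 2RY$ in the unit disc, and it is continuous up to the
boundary. For $\Gamma = e^{2i\theta}$, we have $R|Y| = |\sin\theta|$ and
$R\,\re Y = \sin^2\theta$, so $\sigma^2 = F(\theta)$. By the maximum
principle, $\sigma^2 \le u(\Gamma)$, as in Littlewood's subordination
argument~\cite{Duren}. Equations~\ref{eqAsym} and~\ref{eqSum} now give
\begin{equation}
 \intoinf d\omega \, \sigma^2 \le \frac{\gamma}{2} C_0 ,
\end{equation}
which proves equation~\ref{eqR1}. If $sY \to 1/M$, equality holds exactly
when $|\Gamma| = 1$ almost everywhere. So a single-pole resonator is
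optimal, and is tied with every other target that has no dissipation
beyond the minimum.

For an isolated amplifier at zero temperature, the limit
in~\cite{Lasenby} is set by $\int d\omega\, (\im\tchi)^2$, and a single
pole was again conjectured to be optimal. The function $(R\, \re Y)^2$ is
subharmonic, with boundary values $\sin^4\theta$, and
$I[\sin^4\theta] = \pi/2$. The same argument gives
\begin{equation}
 \intoinf d\omega \, \omega^2 (\im \tchi)^2 \le \frac{\pi}{4 M^2 \gamma},
\end{equation}
with equality for a single pole. This proves that conjecture, and halves
the previous general bound.

\subsection{Lossless couplings}
\label{secLossless}

We now allow general $x_1, \dots, x_k$, and work at one real frequency.
Rescaling the $x_j$ changes neither $\sigma$ nor the $\Gamma_J$, so we
can set $r = 1$. Suppose first that the damping of $x_0$ is the only
loss,
\begin{equation}
 Z = R\, \PZ + i X, \qquad X = X^\dagger .
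 \label{eqLossless}
\end{equation}
From $\re Y = Y (\re Z) Y^\dagger$, we have $\re W = R v v^\dagger$, and
\begin{equation}
 N = (1+W)(1+W)^\dagger + 2(c-1) R\, v v^\dagger .
\end{equation}
The Sherman--Morrison formula gives
\begin{equation}
 \sigma = \frac{\eta}{2 + (c-1)\eta}, \qquad
 \eta \equiv 4R \left|(1+W)^{-1} v\right|^2 .
 \label{eqEta}
\end{equation}

To evaluate $\eta$, let $G \equiv (Z + \Pi)^{-1}$. This would be the
response if each amplifier were replaced by a resistor equal to its noise
impedance. The identity $G = Y - Y\Pi G$ gives $G_{p0} = (1+W)^{-1}v$,
while $\re G = G^\dagger (\re Z + \Pi) G$ gives
$\re G_{00} = R|G_{00}|^2 + |G_{p0}|^2$. Defining $z$ by
$1/G_{00} = R(1+z)$, we find $\eta = 4\, \re z/|1+z|^2$. Consequently,
\begin{equation}
 \sigma = \frac{\tau}{1 + c\tau}, \qquad
 \tau \equiv \frac{2\, \re z}{1 + |z|^2} ,
 \label{eqTau}
\end{equation}
and $\sigma^2 = \phi(\tau^2)$. The largest possible value,
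$\sigma = 1/(1+c)$, is the `quantum limit' (QL) of~\cite{Lasenby}, which
an amplifier with optimally correlated noise attains at all frequencies.

We next relate $z$ to the $\Gamma_J$. Define the real numbers
\begin{align}
 \alpha_J &\equiv R \det X_J \equiv d_J \sin\theta_J, \nonumber \\
 \beta_J &\equiv \det X_{0 \cup J} \equiv d_J \cos\theta_J ,
\end{align}
where $\det X_\emptyset = 1$. Since
$\det Z_{0\cup J} = i^{|J|}(\alpha_J + i\beta_J)$ is non-zero, we can
take $d_J > 0$. Cramer's rule gives
$R y_J = \alpha_J/(\alpha_J + i\beta_J)$, that is,
\begin{equation}
 \Gamma_J = e^{2 i \theta_J} .
\end{equation}
It also gives $Rz = \det(\Pi + iX)/\det(1 + iX_{pp})$. Expanding both
determinants in principal minors, $z = i\beta/\alpha$, where
\begin{equation}
 \alpha \equiv \sum_J i^{|J|} \alpha_J, \qquad
 \beta \equiv \sum_J i^{|J|} \beta_J .
\end{equation}
Hence
\begin{equation}
 \tau = \frac{2\, \im (\alpha \beta^*)}{|\alpha|^2 + |\beta|^2} .
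 \label{eqTauAB}
\end{equation}

\subsection{Additional dissipation}
\label{secLossy}

Extra losses can be dealt with by averaging over lossless couplings. Let
$\UU$ be a real linear combination of terms, each a harmonic function as
in section~\ref{secSum}, evaluated on a product of the $\Gamma_J$. We
claim that \emph{if $\sigma^2 \le \UU$ for all $Z$ of the
form~\ref{eqLossless}, then $\sigma^2 \le \UU$ whenever
$\re Z \ge R\, \PZ$}. Here and below, the $Z_{0\cup J}$ are understood to
be invertible.

Write $Z = R\,\PZ + iX + P$ with $P \ge 0$, and consider
\begin{equation}
 Z(\zeta) \equiv R\, \PZ + iX + \zeta P, \qquad \re \zeta \ge 0 .
\end{equation}
This is the actual impedance at $\zeta = 1$, and has the
form~\ref{eqLossless} for imaginary $\zeta$. Each
$\det Z_{0\cup J}(\zeta)$ is a non-zero polynomial, so vanishes at only
finitely many points. Away from these, $|\Gamma_J| \le 1$ and
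$\re W \ge R v v^\dagger$, by the arguments above. Define
\begin{equation}
 w \equiv (W + c)^{-1} v, \qquad K \equiv \sqrt{c^2-1}\,(W+c)^{-1} .
\end{equation}
Since $\|(W+c)^{-1}\| \le 1/c$, we have
$\|K\| \le \sqrt{1 - c^{-2}} < 1$, and
$R w w^\dagger \le \re (W+c)^{-1} \le 1/c$. Thus $w$, $K$ and the
$\Gamma_J$ are rational functions of $\zeta$ that are bounded in the
right half-plane, so have no poles there. By the Poisson formula, the
values of $w$, $K$ and $\UU$ at $\zeta = 1$ are their averages over
$\zeta = i\lambda$, with weight $d\lambda/[\pi(1+\lambda^2)]$.

Now $N = (W+c)(1 - KK^\dagger)(W+c)^\dagger$, so
\begin{align}
 \frac{\sigma}{2R} &= w^\dagger (1 - KK^\dagger)^{-1} w \nonumber \\
 &= \max_{\ell \in \mathbb{C}^k}
 \left[ 2\, \re (\ell^\dagger w) - |\ell|^2 + |K^\dagger \ell|^2 \right].
\end{align}
This is a maximum of convex functions of $(w,K)$, so it is convex. Being
non-negative, it has a convex square. Jensen's inequality then gives
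\begin{equation}
 \sigma^2 \big|_{\zeta = 1} \le \langle \sigma^2 \rangle_\lambda
 \le \langle \UU \rangle_\lambda = \UU \big|_{\zeta = 1} ,
\end{equation}
as claimed.

\subsection{One amplifier}
\label{secOne}

For $k=1$, there are two angles, $\theta_\emptyset$ (clamped) and
$\theta_1$ (free). For a lossless coupling, equation~\ref{eqTauAB}
becomes
\begin{equation}
 \tau = \frac{2 d_\emptyset d_1}{d_\emptyset^2 + d_1^2}
 \sin(\theta_1 - \theta_\emptyset)
 \le |\sin(\theta_1 - \theta_\emptyset)| .
 \label{eqTauOne}
\end{equation}
Undoing the rescaling of $x_1$ shows that $d_1/d_\emptyset \propto r$, so
equality holds for the best choice of $r$. For any $r$,
$\sigma^2 \le F(\theta_1 - \theta_\emptyset)$.

We cannot apply the sum rule to this directly, because the difference of
angles corresponds to $\Gamma_1/\Gamma_\emptyset$, which may have poles
for $\re s > 0$. The sum of the angles, however, corresponds to
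$\Gamma_1 \Gamma_\emptyset$, which is analytic and bounded. The two are
related by a parallelogram inequality. For any $\theta$ and $\theta'$,
the concavity, monotonicity and subadditivity of $\phi$ give
\begin{align}
 &\tfrac{1}{2} \left[F(\theta - \theta') + F(\theta + \theta')\right]
 \nonumber \\
 &\qquad \le \phi(\sin^2\theta \cos^2\theta'
 + \cos^2\theta \sin^2\theta') \nonumber \\
 &\qquad \le F(\theta) + F(\theta') .
\end{align}
It follows that
\begin{equation}
 \sigma^2 \le 2u(\Gamma_1) + 2u(\Gamma_\emptyset)
 - u(\Gamma_1 \Gamma_\emptyset)
 \label{eqMajorant}
\end{equation}
for lossless couplings, and hence, by section~\ref{secLossy}, for all
passive ones.

Equation~\ref{eqSum} is an equality, so we can use it for the negative
term as well as the positive ones. The product
$\Gamma_1\Gamma_\emptyset$ has
$\gamma_\Gamma = \gamma_1 + \gamma_\emptyset$, so
\begin{align}
 \intoinf d\omega \, \sigma^2 &\le \frac{C_0}{2}
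 \left[2\gamma_1 + 2\gamma_\emptyset
 - (\gamma_1 + \gamma_\emptyset)\right] \nonumber \\
 &= \frac{C_0}{2} (\gamma_1 + \gamma_\emptyset) \le \gamma C_0 .
\end{align}
This proves equation~\ref{eqR2}. The free and the clamped target each
contribute at most the value for one single-pole resonator.

\subsection{Several amplifiers}
\label{secMany}

For general $k$, we start again from a lossless coupling. For a Hermitian
matrix $H$, the Cauchy--Binet formula gives
\begin{align}
 |\det(1 + iH)|^2 &= \det(1 + HH^\dagger)
 = \sum_{|J| = |J'|} |\det H_{J,J'}|^2 \nonumber \\
 &\ge \sum_J (\det H_J)^2 .
\end{align}
Taking $H = X_{pp}$ shows that $|\alpha|^2 \ge \sum_J \alpha_J^2$. Taking
$H = X_{pp} - X_{p0} X_{0p}/X_{00}$, for which
$\beta_J = X_{00} \det H_J$, shows that
$|\beta|^2 \ge \sum_J \beta_J^2$; the case $X_{00} = 0$ follows by
continuity. Thus $\sum_J d_J^2 \le |\alpha|^2 + |\beta|^2$. Applying the
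Cauchy--Schwarz inequality to
$|\alpha| \le \sum_J d_J |\sin\theta_J|$, we obtain
\begin{equation}
 \mu \equiv \frac{|\alpha|^2}{|\alpha|^2 + |\beta|^2}
 \le \sum_J \sin^2\theta_J .
\end{equation}

By equation~\ref{eqTauAB}, $\tau^2 \le 4\mu(1-\mu) \le \psi(\mu)$, where
$\psi(\mu)$ is defined as $4\mu(1-\mu)$ for $\mu \le 1/2$, and $1$ for
$\mu \ge 1/2$. The composition $\phi \circ \psi$ is concave and
non-decreasing, and vanishes at zero, so it is subadditive. Therefore
\begin{equation}
 \sigma^2 \le \sum_J u_{\hat F}(\Gamma_J), \qquad
 \hat F(\theta) \equiv \phi\big(\psi(\sin^2\theta)\big) .
 \label{eqMajorantK}
\end{equation}
Section~\ref{secLossy} extends this to all passive couplings, and the sum
rule gives $C \le 2^k I[\hat F]$.

It remains to estimate the constant. We have
$\hat F(\theta) = F(2\theta)$ for $0 \le \theta \le \pi/4$, and
$\hat F(\theta) = F(\pi/2)$ for $\pi/4 \le \theta \le \pi/2$. Using
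$\csc^2\theta = 4\csc^2 2\theta - \sec^2\theta$,
\begin{equation}
 I[\hat F] = 2 C_0 + 2\int_0^{\pi/4} d\theta \,
 \frac{F(\pi/2) - F(2\theta)}{\cos^2\theta} .
 \label{eqIhat}
\end{equation}
At each $\theta$, the ratio $F(\theta)/F(\pi/2)$ is non-decreasing in
$c$. So, in units of $F(\pi/2)$, $C_0$ increases with $c$, while the last
term of equation~\ref{eqIhat} decreases. Hence $I[\hat F]/C_0$ is largest
at $c = 1$. There, substituting $\lambda = \tan\theta$, the last term is
\begin{equation}
 2\int_0^1 d\lambda \left[\frac{1}{4}
 - \frac{4\lambda^2}{(1+\lambda)^4}\right] = \frac{1}{6} = \frac{C_0}{8}.
\end{equation}
Thus $I[\hat F] \le \frac{17}{8} C_0$ at all temperatures, which proves
the upper bound in equation~\ref{eqR3}.

\section{Attaining the limits}

\subsection{Antiresonant readout}
\label{secAnti}

Take a single-pole resonator, attach $k$ light springs of stiffness
$\kappa_j$ to it, and let amplifier $j$ measure the loose end of spring
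$j$. The impedance is
\begin{align}
 Z &= M\left(\gamma + s + \frac{\omega_0^2}{s}\right) \PZ \nonumber \\
 &\quad + \sum_{j=1}^k \frac{\kappa_j}{s} (e_j - e_0)(e_j - e_0)^T ,
\end{align}
which satisfies equation~\ref{eqZ}, and has the form~\ref{eqLossless} at
real frequencies. An equivalent circuit is a series RLC loop containing
$k$ current amplifiers, each with a capacitor across its input. Restoring
the $r_j$, the quantity $z$ in equation~\ref{eqTau} is given by
\begin{equation}
 R z = M\left(s + \frac{\omega_0^2}{s}\right)
 + \sum_j \frac{1}{r_j + s/\kappa_j} .
 \label{eqzSprings}
\end{equation}

As $r_j \to \infty$, spring $j$ drops out. As $r_j \to 0$, it adds
$\kappa_j$ to the effective stiffness. Physically, the end of the spring
is then shaken strongly by backaction, but its motion is recorded
precisely and can be subtracted, so the sensitivity is as if it were
clamped. Choosing $\kappa_j = 2^{j-1}\kappa$, the possible clampings give
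$2^k$ distinct resonant frequencies,
\begin{equation}
 \omega_l^2 = \omega_0^2 + l \kappa/M, \qquad l = 0, \dots, 2^k - 1 .
\end{equation}

At each frequency, we can use extreme values of $r_2, \dots, r_k$ to
select any pair $(l, l+1)$ with $l$ even, and then optimise $r_1$.
Equation~\ref{eqTauOne} applies, with angles given by
$\cot\theta = \delta_l$ and $\delta_{l+1}$, so
\begin{equation}
 \tau = \frac{\delta_{l+1} - \delta_l}
 {\sqrt{(1 + \delta_l^2)(1 + \delta_{l+1}^2)}}, \quad
 \delta_l \equiv \frac{\omega_l^2 - \omega^2}{\gamma\omega} .
 \label{eqTauPair}
\end{equation}
Since $\sigma$ is bounded, finite values of the $r_j$ approximate the
resulting $C$ as closely as we like.

Now fix all of the $\omega_l$ inside the search band, surround them by
disjoint windows, and let $\gamma \to 0$. In the window around
$\omega_l$, select the pair containing $l$, and put
$\omega = \omega_l - \gamma\delta/2$. At fixed $\delta$, we have
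$\delta_l \to \delta$, while the detuning of the partner diverges, so
$\tau \to (1+\delta^2)^{-1/2}$. By Fatou's lemma,
\begin{equation}
 \liminf_{\gamma \to 0} C \ge 2^k \int_{-\infty}^{\infty}
 \frac{d\delta}{(c + \sqrt{1+\delta^2})^2} = 2^k C_0 .
\end{equation}
This proves the lower bound in equation~\ref{eqR3}. For $k=1$, it shows
that equation~\ref{eqR2} is sharp.

For $k=1$, the measured response is
$\tchi_{11} = \tchi_{00} + 1/\kappa$, and the second sensitivity peak
lies at its antiresonance. The suppression of backaction at an
antiresonance is well known from `dual' gravitational wave
detectors~\cite{Briant,Bonaldi}, and has been demonstrated with classical
force noise~\cite{Caniard}. Equation~\ref{eqR2} shows that one resonance
and one antiresonance already exhaust what a single SQL amplifier can
gain from any passive network. The use of further amplifiers is related
to `quantum locking' by an auxiliary meter~\cite{Courty}, and to the
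`virtual rigidity' that is usually produced by correlated
noise~\cite{Danilishin}.

\subsection{Comparison with the Bode--Fano limit}

The receiver of~\cite{CIGMlong,CIGMshort} has a pickup of inductance $L$
and resistance $R$. It fits our description, with $x_0$ the charge,
$M = L$, and $\gamma = R/L$. For constant $r$, $\eta$ in
equation~\ref{eqEta} is the power transmission through the matching
network, and their figure of merit is
\begin{equation}
 \int \frac{d\omega}{2\pi} \left(\frac{\eta}{1 + n_T \eta}\right)^2
 = \frac{\gamma C}{\pi} .
\end{equation}
The Bode--Fano inequality,
$-\intoinf d\omega \ln (1 - \eta) \le 2\pi\gamma$, then gives their
limit,
\begin{equation}
 C \le \pi \max_{0 < \eta < 1}
 \frac{\eta^2}{(1 + n_T\eta)^2 \, |\ln(1-\eta)|} .
\end{equation}
This is $\simeq 1.28$ for $n_T = 0$, and $\pi/(4n_T)$ for $n_T \gg 1$.
The value $2C_0$ is larger by factors of $2.1$ and $8/\pi \simeq 2.5$
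respectively. There is no contradiction, since a real but
frequency-dependent noise impedance is not the impedance of any passive
load.

Exceeding the Bode--Fano limit does not require $r$ to vary within a
resonance. For $k=1$, take $r = 1/(\xi R)$ around $\omega_0$, and
$r = \xi R \omega_1^2/\kappa^2$ around $\omega_1$, with $\xi$ constant.
As $\gamma \to 0$, equation~\ref{eqzSprings} gives $z \to \xi + i\delta$
at both peaks. Together, they contribute
\begin{equation}
 2\int_{-\infty}^\infty
 \frac{4\xi^2 \, d\delta}{(1 + 2c\xi + \xi^2 + \delta^2)^2}
 = \frac{4\pi\xi^2}{(1 + 2c\xi + \xi^2)^{3/2}}
\end{equation}
to $C$. This is $16\pi/27 \simeq 1.86$ for $n_T = 0$ and $\xi = 2$, and
$2\pi/(3\sqrt3\, n_T)$ for $n_T \gg 1$ and $\xi = c$. In both cases, two
levels of measurement strength give about $1.5$ times the Bode--Fano
value.

\subsection{Broadband readout}

Instead of separating the resonances, we can pack them together so as to
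cover a continuous band. Take $\kappa = c M \gamma m$, so that successive
$\delta_l$ differ by $D = cm/\omega \simeq c$. Across a band of width
\begin{equation}
 \Delta m = 2^{k-1} c \gamma \ll m ,
\end{equation}
every frequency has a selectable pair with
$|\delta_l + \delta_{l+1}| \le 2D$, and hence
$|\delta_l \delta_{l+1}| \le 3D^2/4$. Equation~\ref{eqTauPair} gives
\begin{equation}
 \frac{1}{\tau} = \sqrt{1 + \frac{(1 + \delta_l\delta_{l+1})^2}{D^2}}
 \le 1 + \frac{1}{D} + \frac{3D}{4} < c + 2 .
\end{equation}
Thus $\sigma > 1/[2(1+c)]$ throughout the band, and the SNR is at least
half of the QL value, without any tuning.

Conversely, any setup with this property has
$C \ge \Delta m/[2\gamma(1+c)^2]$. Using $\sin\theta \ge 2\theta/\pi$ on
$[0,\pi/2]$ in equation~\ref{eqC0} gives $C_0 \le \pi/(1+c)$, so
equation~\ref{eqR3} requires
\begin{equation}
 \Delta m \le \frac{17\pi}{4} \, 2^k (1+c) \gamma .
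\end{equation}
For $\Delta m \ge c\gamma$, the number of amplifiers needed is therefore
$\log_2[\Delta m/(c\gamma)] + \OO(1)$.

\section{Conclusions}

We have found the best mass-averaged sensitivity that one SQL amplifier
can extract from a passive target in thermal equilibrium. For direct
readout, it is that of a single-pole resonator, confirming the conjecture
of~\cite{Lasenby}. For a general coupling, the scan rate can be doubled,
and no more. With $k$ amplifiers, it grows as $2^k$, the number of ways
of clamping the measured coordinates. The bounds on $C$ depend only on
the inertia and damping of the driven coordinate. They therefore carry
over to quasi-static pickups, up-conversion experiments and dark photon
searches, with the appropriate prefactor in equation~\ref{eqSNR}.

The gains in coupling sensitivity scale as $C^{1/4}$, so for one
amplifier, the main implication is that little is left to be gained from
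passive design. Our constructions assume ideal amplifiers whose
measurement strength can be shaped in frequency. For large $k$, this
shaping is extreme, and we do not claim that it would be easier than
engineering correlated noise.

Two questions are left open. For $k \ge 2$, we have determined the
optimal constant only to within a factor $17/8$. Also, we assumed that
all of the target's losses are at the same temperature. If some are
colder than the damping of $A_b$, our bounds still hold with $c$
evaluated at the lowest temperature, but they need not be sharp.
Squeezing, active networks and photon counting lie outside our
assumptions, and can do better.

\appendix

\section{Analytic properties}
\label{appAnalytic}

We use three standard facts about the half-plane
$\re s > 0$~\cite{Duren,Garnett}. First, a bounded harmonic function has
boundary values almost everywhere, and is their Poisson integral. Second,
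if a scalar function $Z$ is analytic with $\re Z \ge 0$, then
$M' = \lim_{s\to+\infty} Z(s)/s \ge 0$ exists and is finite, and
\begin{equation}
 \re Z(s) \ge M' \re s + \frac{1}{\pi}\int_{-\infty}^\infty d\omega \,
 \frac{\re s \; \re Z(-i\omega)}{|s + i\omega|^2} .
 \label{eqHerglotz}
\end{equation}
Third, rational combinations of such functions are ratios of bounded
analytic functions. Unless they vanish identically, their boundary values
are finite and non-zero almost everywhere.

Under the hypotheses of~\cite{Lasenby}, the Kramers--Kronig relation
gives
\begin{equation}
 Y_{00}(s) = \frac{2}{\pi}\intoinf d\omega \,
 \frac{s \, \omega\, \im\tchi}{s^2 + \omega^2} .
\end{equation}
This has positive real part, and $sY_{00} \to 1/M$ by the sum rule. For
$Z = 1/Y_{00}$, the damping condition says that
$\re Z(-i\omega) \ge M\gamma$. Equation~\ref{eqHerglotz} then gives
$\re Z \ge M(\gamma + \re s)$, which is the scalar case of
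equation~\ref{eqPassive}.

In the matrix case, $\re Y$ might be singular. If so, we replace $Y$ by
$Y + \epsilon\Pi$, with $\epsilon > 0$. This preserves
equation~\ref{eqPassive}, since $e_0^T \Pi = 0$. The harmonic function
$\re Y_{00} \ge R|Y_{00}|^2$ is not identically zero, so it is positive
throughout $\re s > 0$, and hence $\re (Y + \epsilon\Pi) > 0$ there. The
inverse matrix and its principal submatrices then have positive definite
real parts. Their determinants are non-zero for $\re s > 0$, and so also
at almost every real frequency. Finally, equation~\ref{eqSigma} is
continuous in $Y$ at fixed $r$. By Fatou's lemma, upper bounds on
$\int d\omega\, \sigma^2$ survive the limit $\epsilon \to 0$.

\section{Frequency-dependent damping}
\label{appLocal}

Real damping rates vary with frequency. Suppose that
equation~\ref{eqPassive} holds only with $\gamma$ replaced by zero, and
that the condition $\re Y \ge R\, Y^\dagger \PZ Y$ holds at real
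frequencies in the window $m/2 \le |\omega| \le 2m$. Define
\begin{equation}
 \Lambda(s) \equiv \frac{2}{\pi} \int_{m/2}^{2m}
 \frac{s \, d\omega'}{s^2 + \omega'^2} .
\end{equation}
Its real part is the Poisson integral of the window's indicator function,
so lies between 0 and 1. Applying equation~\ref{eqHerglotz} to the
quadratic forms of $Z - Ms\,\PZ$ gives
$\re Z \ge (M \re s + R\, \re\Lambda)\, \PZ$. Thus the comparison
impedance
\begin{equation}
 Z' \equiv Z + R(1 - \Lambda)\, \PZ
\end{equation}
satisfies equation~\ref{eqZ}. Inside the window, $\Lambda = 1 + iq$,
where
\begin{equation}
 q(\omega) = \frac{1}{\pi}
 \ln \frac{(2m+\omega)(2\omega - m)}{(2m-\omega)(2\omega+m)} .
\end{equation}
This vanishes at $\omega = m$, and its largest magnitude in the search
band is $q_* \simeq 4\Delta m/(3\pi m)$.

For a lossless coupling, replacing $Z$ by $Z'$ shifts $z$ to $z - iq$.
Since
\begin{equation}
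 1 + |z - iq|^2 \le (1 + |q| + q^2)(1 + |z|^2) ,
\end{equation}
equation~\ref{eqTau} implies that, in the band,
\begin{equation}
 \sigma^2 \le (1 + q_* + q_*^2)^2 \, \UU' ,
\end{equation}
where $\UU'$ is the right-hand side of equation~\ref{eqMajorant}
or~\ref{eqMajorantK}, evaluated for $Z'$. The averaging in
section~\ref{secLossy} commutes with the shift, so this holds for lossy
couplings too. Moreover, $\UU'$ is non-negative at all frequencies, since
it bounds $\sigma^2$ for $Z'$. We can therefore extend its integral to
all $\omega > 0$, and apply the sum rule as before.

For direct readout, equation~\ref{eqSigmaDirect} reads
$R/\sigma = |Z| + c\,\re Z$. In the band, $\re Z' = \re Z$ and
$|Z'| \le (1 + q_*)|Z|$, so the same comparison applies. Consequently,
the upper bounds in equations~\ref{eqR1}--\ref{eqR3} hold after
multiplication by $(1 + q_* + q_*^2)^2 = 1 + \OO(\Delta m/m)$.

\end{document}
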